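\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Rough maximal operators over local fields]{The optimal kernel class for weak type bounds of rough maximal operators over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, in the plane over any non-archimedean local field, the rough maximal operator $M_\Omega$ is of weak type $(1,1)$ whenever $\Omega\in L(\log L)^{1/3}$. In positive characteristic this condition is exactly optimal: every larger Orlicz class contains a kernel for which the averages of an integrable function diverge almost everywhere. This determines the size condition in Stein's weak type problem for these planes. The same condition is shown to be necessary for maximal singular integrals with odd kernels, provided the residue field has more than two elements.
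\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a non-archimedean local field, with ring of integers $\cO$, uniformizer $\pi$ and residue field $\Fq$. Normalize $|\pi|=q^{-1}$, and give $\cO$ Haar measure one. On $\K^2$ put $|x|=\max(|x_1|,|x_2|)$ and $\Sp=\{|x|=1\}$. Suppose that $\Omega$ is integrable on $\Sp$ and homogeneous, meaning that $\Omega(tx)=\Omega(x)$ for all $t\in\K^\times$. The associated averages and rough maximal operator are
\[
\mathcal A^\Omega_jf(x)=q^{-2j}\int_{|y|\le q^j}|\Omega(y)f(x-y)|\,dy,\qquad M_\Omega f=\sup_{j\in\Z}\mathcal A_j^\Omega f.
\]
Call a kernel \emph{odd} if instead $\Omega(tx)=\chi(t)\Omega(x)$ for a nontrivial character $\chi$ of $\K^\times$ with $\chi(\pi)=1$. Here $\chi$ plays the part of the sign function. For odd kernels consider the maximal singular integral
\[
T^*_\Omega f(x)=\sup_{j\in\Z}\Big|\int_{|y|>q^j}\frac{\Omega(y)}{|y|^2}f(x-y)\,dy\Big|.
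\]
Local fields are a standard model for questions about the overlap of lines and tubes, see \cite{EOT}. When $\K=\mathbb F_2((\pi))$, the space $\K^2$ is the Walsh plane.

In $\R^d$, the method of rotations \cite{CZ} bounds the corresponding operators on $L^p$, $1<p<\infty$, for merely integrable kernels, but it gives no weak $(1,1)$ estimate. Christ \cite{C} and Christ and Rubio de Francia \cite{CR} obtained that estimate for $M_\Omega$, the latter under the assumption $\Omega\in L\log L$. Seeger \cite{S} treated the singular integral under the same assumption. For these kernels Bhojak and Mohanty \cite{BM} proved that $T_\Omega^*$ is of weak type $L\log\log L$. Lai \cite{L} then proved that it is of weak type $(1,1)$, and variation estimates followed in \cite{BS}.

There remains the hypothesis on the kernel. Stein \cite[Chapter II, \S5.19]{St2} asked whether $\Omega\in L^1$ is enough for $M_\Omega$. Chen, Ji and Wang recently proved the following.

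\begin{theorem}[\cite{CJW}]\label{known}
For each $d\ge2$ there is $\Omega\in L^1(\Sp^{d-1})$ such that $M_\Omega$ is not of weak type $(1,1)$ on $\R^d$. On $\R^2$, the operator $M_\Omega$ is of weak type $(1,1)$ if $\Omega\in L(\log L)^{1/2}$.
\end{theorem}

There are counterexamples, for both $M_\Omega$ and $T_\Omega^*$, in $L(\log\log L)^\beta$ for every $\beta<1$; see \cite{ZJ} and the work of Sun described there. These results leave a wide gap, and the problem is now to find the exact size condition. We solve this problem for $M_\Omega$ in the plane over every local field of positive characteristic. The positive half holds in any characteristic.

\begin{theorem}\label{Main}
Let $\K$ be a non-archimedean local field and let $\Omega\in L(\log L)^{1/3}(\Sp)$ be homogeneous. Then
\[
\|M_\Omega f\|_{L^{1,\infty}(\K^2)}\lesssim\|\Omega\|_{L(\log L)^{1/3}}\|f\|_{L^1(\K^2)}.
\]
\end{theorem}

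Let us explain the exponent. Suppose that $\|\Omega\|_1=1$ and $|\Omega|\le q^N$. The $TT^*$ argument of \cite{C,CR} leaves $O(N)$ scales above each Calder\'on--Zygmund ball, and a further reduction leaves $O(N)$ angular scales. We assign a stopping scale to each pair consisting of a point and a direction. The first $s$ scales after stopping cost $s$ in $L^1$. Beyond them, a block of $s$ angular scales costs no more in $L^2$ than a single one. This is where translation invariance is used: an entropy estimate shows that, on average, the stopping rule barely depends on the direction within a block. The resulting bound is $s+(N/s)^{1/2}$, and we choose $s\approx N^{1/3}$.

The use of critical scales and exceptional sets follows \cite{C,STW}. The stopping rule is modelled on the passage from Carleson to sparse families \cite{LN}, and we also use the dyadic splitting of Rademacher and Menshov.

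The next result shows that Theorem \ref{Main} admits no improvement at all on the Orlicz scale.

\begin{theorem}\label{Sharp}
Let $\K=\Fq((\pi))$, and let $\phi:[0,\infty)\to[1,\infty)$ be nondecreasing with
\[
\liminf_{t\to\infty}\frac{\phi(t)}{(\log t)^{1/3}}=0.
\]
Then there are a homogeneous $\Omega\ge0$ with $\int_\Sp\Omega\,\phi(\Omega)<\infty$ and a function $f\in L^1(\cO^2)$ such that
\[
\limsup_{j\to-\infty}\mathcal A_j^\Omega f(x)=\infty\quad\text{for almost every }x\in\cO^2.
\]
If $q>2$, there are also an odd kernel $\widetilde\Omega$ with $\int_\Sp|\widetilde\Omega|\phi(|\widetilde\Omega|)<\infty$ and a function $f\in L^1(\cO^2)$ such that $T^*_{\widetilde\Omega}f=\infty$ almost everywhere on $\cO^2$.
\end{theorem}

Like the example in \cite{CJW}, ours is defined through digits, but the mechanism is different. The tubes through the support of $f$ tile a fixed proportion of space. At each new scale, one block of digits of the slope replaces the tiling by a critical branching process. Random trees have long been used in related problems on projections and Kakeya sets \cite{PS,BK}.

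The tiling depends on the absence of carries, and we do not determine the optimal class over $\R$ or $\mathbb Q_p$. Theorem \ref{Sharp} does show that no argument valid over all local fields can lower the exponent below $1/3$. For $T_\Omega^*$ we prove only the necessity of the condition.

Theorem \ref{Main} is proved in \S2 and Theorem \ref{Sharp} in \S3. Implicit constants depend only on $q$. An \emph{arc of level} $k\ge0$ is a ball of radius $q^{-k}$ in $\cO$. We write $\cI_k$ for the set of these arcs and $\E_k$ for averaging over them. For $v\in\cO$ we put $\theta_v=(1,v)$.

\section{Proof of Theorem \ref{Main}}

For $a\in L^1(\cO)$ define
\[
K_j^a(x)=q^{-2j}a(x_2/x_1)\one_{\{|x_1|=q^j,\ |x_2|\le q^j\}}.
\]
Then $\|K_j^a\|_1\le\|a\|_1$ and
\begin{equation}\label{polar}
K_j^a*f(x)=q^{-j}\int_\cO a(v)\int_{|t|=q^j}f(x-t\theta_v)\,dt\,dv.
\end{equation}
Split the plane into $\{|x_2|\le|x_1|\}$ and its complement, and use the symmetry between the coordinates. By homogeneity, it suffices to prove that
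\begin{equation}\label{goal}
\big|\{\sup_jK_j^\omega*f>C\}\big|\lesssim\|f\|_1
\end{equation}
for some $C=C(q)$, whenever $f,\omega\ge0$ and $\int\omega\log^{1/3}(e+\omega)\le1$. By approximation we may take $\omega$ bounded, and $f$ locally constant with compact support.

\subsection{Decomposition of the function and the kernel}

Let $N$ run through $2,4,8,\dots$. Put $\omega_2=\omega\one_{\{\omega\le q^2\}}$ and $\omega_N=\omega\one_{\{q^{N/2}<\omega\le q^N\}}$ for $N>2$. The numbers $c_N=\|\omega_N\|_1$ satisfy
\begin{equation}\label{cN}
\sum_Nc_NN^{1/3}\lesssim1.
\end{equation}
To each $N$ we attach the parameters
\[
L=4N,\qquad H=16N,\qquad\lambda=N^{-1/3}.
\]

Let $\{Q\}$ be the maximal balls on which the average of $f$ exceeds $1$. These averages are at most $q^2$. The set $E_0=\bigcup Q$ has measure at most $\|f\|_1$, and $f\le1$ outside it. Let $f_i$ be the restriction of $f$ to the union of the balls $Q$ of radius $q^i$. Let $\bar f_i$ be obtained by averaging $f_i$ over each of these balls, and put $b_i=f_i-\bar f_i$.

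If $i\ge j$, then $K_j^\omega*f_i$ vanishes outside $E_0$. Define
\[
F_{N,m}=\sum_{(m-1)L<i\le(m+1)L}f_i,\qquad\text{so that}\qquad\sum_m\|F_{N,m}\|_1\le2\|f\|_1.
\]
For $mL<j\le(m+1)L$, positivity gives
\begin{equation}\label{break}
K_j^{\omega_N}*f\le q^2c_N+\sum_{s\ge L}|K_j^{\omega_N}*b_{j-s}|+K_j^{\omega_N}*F_{N,m}\qquad\text{outside }E_0.
\end{equation}

\subsection{Estimate for the distant scales}

The following is a version of Christ's $TT^*$ estimate \cite{C}.

\begin{lemma}\label{TT}
Let $a,b$ be bounded real functions on $\cO$, let $z=y-y'\ne0$, and put
\[
X=\int K_j^a(x-y)K_j^b(x-y')\,dx.
\]
\begin{enumerate}
\item If $\E_kb=0$, then
\[
|X|\le\|a\|_\infty\|b\|_\infty\, q^{-2j}\min(1,q^{j-k}/|z|)\one_{\{|z|\le q^j\}}.
\]
\item If $a,b\ge0$ and $|z|\le q^j$, then
\[
X\le q^{-2j}\int a(v)\,\E_{j+d(z,v)}b(v)\,dv,
\]
where $d(z,v)$ is defined by $|z_2-vz_1|=q^{-d(z,v)}$.
\end{enumerate}
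\end{lemma}

\begin{proof}
We may suppose that $|z|\le q^j$, since otherwise $X=0$. By \eqref{polar},
\[
X=q^{-3j}\int a(v)\int_{|t|=|t-z_1|=q^j}b\Big(v+\frac{z_2-vz_1}{t}\Big)dt\,dv.
\]
Write $d=d(z,v)$. The map $t\mapsto v+(z_2-vz_1)/t$ sends $\{|t|=q^j\}$ bijectively onto the sphere of radius $q^{-j-d}$ about $v$, and multiplies all distances by $q^{-2j-d}$. This gives (2).

The domain of the inner integral is a union of balls of radius $q^{j-1}$, each of which is sent onto an arc of level $j+d+1$. If $\E_kb=0$, the inner integral therefore vanishes unless $|z_2-vz_1|\le q^{j-k}$. The set of such $v\in\cO$ has measure at most $\min(1,q^{j-k}/|z|)$, which gives (1).
\end{proof}

For $s\ge1$, the kernel $K_j^{\E_s\omega_N}$ is constant on balls of radius $q^{j-s}$, so it annihilates $b_{j-s}$. Moreover $\int_B|b_{j-s}|\lesssim|B|$ for every ball $B$ of radius at least $q^{j-s}$. Lemma \ref{TT}(1), with $a=b=\omega_N-\E_s\omega_N$, now yields
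\[
\|K_j^{\omega_N}*b_{j-s}\|_2^2\lesssim q^{2N-2j}\|f_{j-s}\|_1\sum_{n=j-s}^jq^{j-s-n}q^{2n}\lesssim q^{2N-s}\|f_{j-s}\|_1.
\]
Consequently
\begin{equation}\label{far}
\Big\|\sum_{s\ge L}\sup_j|K_j^{\omega_N}*b_{j-s}|\Big\|_2\lesssim q^{-N}\|f\|_1^{1/2}.
\end{equation}

\subsection{Estimate for the fine part of the kernel}

Until \S\ref{sum} we fix $N$ and $m$, and write $F=F_{N,m}$. Dilation by a power of $\pi$ shifts the index $j$ and preserves all the estimates below, so we assume that $m=0$. Thus $1\le j\le L$, and $\int_BF\le q^{2L+2}$ for each ball $B$ of radius $q^L$.

\begin{lemma}\label{fine}
There are a set $E$ and functions $u,h\ge0$ with
\[
|E|+\|h\|_2^2\lesssim N^{-1}\|F\|_1,\qquad\|u\|_1\lesssim c_N(\log N)\|F\|_1,
\]
such that $K_j^{\omega_N}*F\le K_j^{\E_H\omega_N}*F+u+h$ outside $E$, for $1\le j\le L$.
\end{lemma}

\begin{proof}
Let $w_k=\max_{0\le l\le k}\E_l\omega_N$ and $w=\sup_kw_k$. Then $w_{k+1}\le qw_k$. Since $w\le q^N$, Doob's weak type inequality gives $\|w\|_1\lesssim N$. Set
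\[
P_j(y,v)=q^{-2j}\int_{|y-y'|\le1}w_{j+d(y-y',v)}(v)F(y')\,dy'.
\]
Then $P_{j+1}\le q^{-1}P_j$. Split the integral $\int K_j^{\omega_N}(x-y)F(y)\,dy$ into three parts according to the size of $P_j(y,v)$, where $v$ is the slope of $x-y$.

Suppose that $x=y+t\theta_v$ with $|t|=q^j$. For $|y-y'|\le1$, the slope of $x-y'$ lies within $q^{-j-d(y-y',v)}$ of $v$. Hence $K_j^w*F(x)\ge P_j(y,v)$. The part with $P_j>N^3$ is therefore supported in
\[
E=\Big\{\sum_{j=1}^LK_j^w*F>N^3\Big\},
\]
which has the required measure.

For each $(y,v)$, only $O(\log N)$ indices $j$ satisfy $N^{-2}<P_j(y,v)\le N^3$. We let $u$ be the sum over $j$ of the corresponding parts.

For the last part, fix $j$ and put $a_y=\omega_N\one_{\{P_j(y,\cdot)\le N^{-2}\}}$. For each unit ball $B$ let
\[
G_B(x)=\int_BK_j^{a_y}(x-y)F(y)\,dy,\qquad\bar G_B(x)=\int_BK_j^{\E_Ha_y}(x-y)F(y)\,dy.
\]
Then $\sum_B\bar G_B\le K_j^{\E_H\omega_N}*F$. By Lemma \ref{TT}(2),
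\[
\sum_B\|G_B\|_2^2\le\iint a_y(v)P_j(y,v)F(y)\,dv\,dy\le N^{-2}\|F\|_1.
\]
The same bound holds for $\sum_B\|\bar G_B\|_2^2$. Indeed, in that case Lemma \ref{TT}(2) pairs $\E_Ha_y$ with the function
\[
v\longmapsto\E_{\min(H,\,j+d(y-y',v))}\omega_N(v).
\]
This function is constant on arcs of level $H$, so $\E_Ha_y$ may be replaced by $a_y$. It is also bounded by $w_{j+d(y-y',v)}(v)$.

Finally let $h_j=\sum_B(G_B-\bar G_B)$. By Lemma \ref{TT}(1), pairs of distinct unit balls contribute at most $q^{2N-H}q^{2L+2}\|F\|_1=q^{2-6N}\|F\|_1$ to $\|h_j\|_2^2$. Thus $\|h_j\|_2^2\lesssim N^{-2}\|F\|_1$, and we take $h=(\sum_{j=1}^Lh_j^2)^{1/2}$.
\end{proof}

\subsection{A stopping rule}

Let $d\mu=\omega_N\,dv$. From now on we only consider arcs of level at most $H$ and positive $\mu$-measure. The letter $\ell$ is reserved for those of level $H$. For an arc $I$ and any $v\in I$, the subgroup
\[
R_{j,I}=\{x:|x_1|\le q^j,\ |x_2-vx_1|\le q^j|I|\}
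\]
is independent of $v$. Let $A_{j,I}$ denote averaging over its cosets. Comparing kernels, we have
\begin{equation}\label{rect}
K_j^{\E_H\omega_N}*F\le\sum_\ell\mu(\ell)A_{j,\ell}F.
\end{equation}

\begin{lemma}\label{stop}
There are a set $E$ with $|E|\le\lambda^{-1}c_N\|F\|_1$ and functions $p_{\ell,i},g_{\ell,i}\ge0$, $1\le i\le L$, such that $\sum_ip_{\ell,i}\le1$, $\sum_{\ell,i}g_{\ell,i}\le\lambda$, and
\begin{align}
A_{j,I}g_{\ell,i}&=\mu(\ell)A_{j,I}(Fp_{\ell,i})&&\text{if $\ell\subset I$ and $i\le j$},\label{P1}\\
\mu(\ell)A_{j,\ell}F&=\sum_{i\le j}A_{j,\ell}g_{\ell,i}&&\text{outside $E$, for $1\le j\le L$}.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
List the finitely many triples $(i,\ell,R)$, where $R$ is a coset of $R_{i,\ell}$ meeting the support of $F$, in an order with $i$ nondecreasing. We assign a subset of $R$ to each triple in turn.

On reaching $(i,\ell,R)$, let $R'$ be the part of $R$ not yet assigned, and put
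\[
M=\mu(\ell)\int_RF\Big(1-\sum_{i'<i}p_{\ell,i'}\Big).
\]
If $M>\lambda|R'|$, assign $S=R'$. Otherwise assign any $S\subset R'$ of measure $M/\lambda$. On $R$ define
\[
g_{\ell,i}=\lambda\one_S,\qquad p_{\ell,i}=\frac{\lambda|S|}{M}\Big(1-\sum_{i'<i}p_{\ell,i'}\Big).
\]
Both functions are taken to be zero if $M=0$, and also on unlisted cosets.

By construction $\int_Rg_{\ell,i}=\mu(\ell)\int_RFp_{\ell,i}$. This gives \eqref{P1}, because $R_{i,\ell}\subset R_{j,I}$. It also gives the bound for the union $E$ of the assigned sets, which are disjoint. For each triple, either $R\subset E$ or $\lambda|S|=M$, and this proves \eqref{P2}.
\end{proof}

For an arc $I$ put
\[
g_{I,i}=\sum_{\ell\subset I}g_{\ell,i},\qquad p_{I,i}=\frac1{\mu(I)}\sum_{\ell\subset I}\mu(\ell)p_{\ell,i}.
\]
A subscript $\le i$ denotes summation over $1,\dots,i$, the sum being zero if $i\le0$. Note that $\|g_{I,\le L}\|_1\le\mu(I)\|F\|_1$. Define
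\[
\Phi(j,i)=\sum_\ell A_{j,\ell}g_{\ell,\le i}.
\]
By \eqref{P2}, the right side of \eqref{rect} equals $\Phi(j,j)$ outside $E$.

\subsection{Estimate for the coarse part of the kernel}

Define the Fourier transform using an additive character which is trivial on $\cO$ but not on $\pi^{-1}\cO$. If $I\in\cI_k$ and $v\in I$, the multiplier of $A_{j,I}$ is the indicator of
\[
\{|\xi_1+v\xi_2|\le q^{-j},\ |\xi_2|\le q^{k-j}\}.
\]
For $k\ge1$ let $\hat I$ be the parent of $I$. Then $\Pi_{j,I}=A_{j,I}-A_{j,\hat I}$ is the Fourier projection onto
\begin{equation}\label{tiles}
\{|\xi_2|=q^{k-j},\ -\xi_1/\xi_2\in I\}.
\end{equation}
These sets are pairwise disjoint when $j$ is fixed, and also when $I$ is fixed.

Let $s$ divide $H$. For $I$ of level $k\in((n-1)s,ns]$, let $I^+$ be its ancestor of level $(n-1)s$. Set
\[
e_{I,i}=g_{I,i}-\frac{\mu(I)}{\mu(I^+)}g_{I^+,i},\qquad\mathcal E_s(j,i)=\sum_{I\ne\cO}\Pi_{j,I}e_{I,\le i}.
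\]
Expanding $A_{j,\ell}$ along the ancestors of $\ell$, we obtain
\begin{equation}\label{blocks}
\Phi(j,i)=A_{j,\cO}g_{\cO,\le i}+\sum_{n=1}^{H/s}\ \sum_{P\in\cI_{(n-1)s}}B_{j,P}\,g_{P,\le i}+\mathcal E_s(j,i),
\end{equation}
where
\begin{equation}\label{Bdef}
B_{j,P}=\sum_{I:\,I^+=P}\frac{\mu(I)}{\mu(P)}\Pi_{j,I}=\sum_{\substack{I\in\cI_{ns}\\ I\subset P}}\frac{\mu(I)}{\mu(P)}A_{j,I}-A_{j,P}.
\end{equation}
Thus a whole block of $s$ levels is a difference of two convex combinations of averages. The next lemma, which is the key step, controls the error.

\begin{lemma}\label{entropy}
For each integer $t\ge s$,
\[
\sum_{j=1}^L\|\mathcal E_s(j,j-t)\|_2^2\lesssim\lambda c_N\,s\,(\log N)^3\|F\|_1.
\]
\end{lemma}

\begin{proof}
Each set $\{1,\dots,j-t\}$ is a disjoint union of $O(\log N)$ dyadic intervals $\cJ=(a2^b,(a+1)2^b]\cap\Z$. Write $e_{I,\cJ}=\sum_{i\in\cJ}e_{I,i}$ and $A^{I,\cJ}=A_{\max\cJ,I^+}$. If $\max\cJ\le j-s$, then $R_{\max\cJ,I^+}\subset R_{j,I}$, and so $\Pi_{j,I}=\Pi_{j,I}A^{I,\cJ}$. Using orthogonality in $I$, Cauchy--Schwarz, and then orthogonality in $j$, we get
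\begin{equation}\label{RM}
\sum_j\|\mathcal E_s(j,j-t)\|_2^2\lesssim\log N\sum_{I\ne\cO}\ \sum_{\cJ\subset[1,L]}\|A^{I,\cJ}e_{I,\cJ}\|_2^2.
\end{equation}

Abbreviate $A=A^{I,\cJ}$. By \eqref{P1},
\[
Ae_{I,\cJ}=\mu(I)A\Big(F\sum_{i\in\cJ}(p_{I,i}-p_{I^+,i})\Big)
\]
and
\[
\mu(I)A\Big(F\sum_{i\in\cJ}(p_{I,i}+p_{I^+,i})\Big)\le\sum_{i\in\cJ}A(g_{I,i}+g_{I^+,i})\le2\lambda.
\]
Factor each difference as a difference of squares and apply Cauchy--Schwarz. This gives
\[
|Ae_{I,\cJ}|^2\le4\lambda\,\mu(I)A\Big(F\sum_{i\in\cJ}(\sqrt{p_{I,i}}-\sqrt{p_{I^+,i}})^2\Big).
\]
Each $i$ belongs to $O(\log N)$ intervals $\cJ$. In view of \eqref{RM}, it remains to prove the pointwise bound
\begin{equation}\label{Hell}
\sum_{I\ne\cO}\mu(I)\sum_{i=1}^L(\sqrt{p_{I,i}}-\sqrt{p_{I^+,i}})^2\le s\,c_N\log(L+1).
\end{equation}

Let
\[
S_k=\sum_{I\in\cI_k}\mu(I)\sum_{i=1}^Lp_{I,i}\log p_{I,i}.
\]
By convexity $S_k$ is nondecreasing in $k$. Since $\sum_ip_{I,i}\le1$, it lies between $-c_N\log(L+1)$ and $0$. The elementary inequality
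\[
(\sqrt a-\sqrt b)^2\le a\log(a/b)-a+b
\]
shows that the arcs of level $k\in((n-1)s,ns]$ contribute at most $S_k-S_{(n-1)s}\le S_{ns}-S_{(n-1)s}$ to the left side of \eqref{Hell}. Summing over $k$ proves \eqref{Hell}.
\end{proof}

For the other terms of \eqref{blocks} we use a standard energy inequality. Suppose that $0=\gamma_0\le\gamma_1\le\dots\le\gamma_M\le\lambda$, and let $A_a=A_{j(a),I}$, where $I$ is fixed and $j(a)$ is increasing. Then
\begin{equation}\label{energy}
\begin{aligned}
\sum_{a=1}^M\|(A_a-A_{a+1})\gamma_a\|_2^2&=\sum_{a=1}^M\big(\|A_a\gamma_a\|_2^2-\|A_{a+1}\gamma_a\|_2^2\big)\\
&\le\sum_{a=1}^M\big(\|A_a\gamma_a\|_2^2-\|A_a\gamma_{a-1}\|_2^2\big)\le2\lambda\|\gamma_M\|_1.
\end{aligned}
\end{equation}

Let $\rho=\log_2L$. For $0\le r\le\rho$, let $s_r$ be the largest power of $2$ not exceeding $N^{1/3}2^{r/6}$. Then $s_r\le2N^{1/2}$, and $s_r$ divides $H$. For $j\in\Z$, let $j_r$ be the least multiple of $2^r$ which is at least $j$.

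Suppose that $r<\rho$ and that $j\in[1,L]$ is an odd multiple of $2^r$. Using \eqref{Bdef} with $s=s_r$, define
\[
\Delta_{r,n}(j)=\sum_{P\in\cI_{(n-1)s_r}}(B_{j,P}-B_{j+2^r,P})\,g_{P,\le j-s_r},\qquad1\le n\le H/s_r.
\]
For other $j$ put $\Delta_{r,n}(j)=0$. By \eqref{tiles}, each $\xi$ in the Fourier support of $\Delta_{r,n}(j)$ satisfies
\begin{equation}\label{band}
(n-1)s_r<j'+\log_q|\xi_2|\le ns_r\quad\text{for $j'=j$ or $j'=j+2^r$}.
\end{equation}

\begin{lemma}\label{coarse}
For all $r$ and $n$,
\begin{equation}\label{Delta}
\sum_j\|\Delta_{r,n}(j)\|_2^2\lesssim\lambda c_N\|F\|_1.
\end{equation}
Moreover there are $u,h\ge0$ with $\|u\|_1\lesssim c_NN^{1/3}\|F\|_1$ and $\|h\|_2^2\lesssim N^{-1/7}\|F\|_1$ such that
\[
\Phi(j,j)\le u+h+\sum_{r<\rho}\sum_n\Delta_{r,n}(j_r),\qquad1\le j\le L.
\]
\end{lemma}

\begin{proof}
By the first expression in \eqref{Bdef}, a frequency lies in the Fourier support of at most two of the summands defining $\Delta_{r,n}(j)$. By the second expression, convexity and \eqref{energy},
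\[
\sum_j\|(B_{j,P}-B_{j+2^r,P})g_{P,\le j-s_r}\|_2^2\lesssim\lambda\mu(P)\|F\|_1,
\]
where $j$ runs through the multiples of $2^r$ in $[1,L]$. Summing over $P$ gives \eqref{Delta}.

Next define
\[
u=\Phi(L,L)+\sum_{r=0}^\rho\ \sum_{j\in2^r\Z\cap[1,L]}\big(\Phi(j,j)-\Phi(j,j-s_r)\big).
\]
All terms are nonnegative. A given $i$ lies in $(j-s_r,j]$ for at most $1+2^{-r}s_r$ multiples $j$ of $2^r$. Hence
\[
\|u\|_1\lesssim c_N\|F\|_1\sum_{r=0}^\rho(1+2^{-r}s_r)\lesssim c_NN^{1/3}\|F\|_1.
\]
We telescope the sequence $\Phi(j_r,j_r-s_r)$, noting that $j_0=j$, that $j_\rho=L$, and that $\Phi(j_{r+1},j_r-s_r)\le\Phi(j_{r+1},j_{r+1})$. This yields
\[
\Phi(j,j)\le u+\sum_{r<\rho}\big(\Phi(j_r,j_r-s_r)-\Phi(j_{r+1},j_r-s_r)\big).
\]
The $r$th term vanishes unless $j_r$ is an odd multiple of $2^r$. In that case $j_{r+1}=j_r+2^r$, and by \eqref{blocks} the term equals $\sum_n\Delta_{r,n}(j_r)+h_r(j_r)$, where
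\[
h_r(j)=(A_{j,\cO}-A_{j+2^r,\cO})g_{\cO,\le j-s_r}+\mathcal E_{s_r}(j,j-s_r)-\mathcal E_{s_r}(j+2^r,j-s_r).
\]
Let $h=\sum_{r<\rho}(\sum_j|h_r(j)|^2)^{1/2}$, with $j$ running through the odd multiples of $2^r$ in $[1,L]$. By \eqref{energy}, Lemma \ref{entropy} and the bound $c_N\lesssim N^{-1/3}$,
\[
\|h\|_2^2\lesssim\lambda c_NN^{1/2}(\log N)^5\|F\|_1\lesssim N^{-1/7}\|F\|_1.\qedhere
\]
\end{proof}

\subsection{Summation over the sizes of the kernel}\label{sum}

We now restore the dependence on $N$ and $m$. Write $s_{N,r}$ for $s_r$. Write $\Delta^N_{r,n}(j)$ for the function constructed from $F_{N,m}$, where $mL<j\le(m+1)L$. If $2^r\le L$, then $j$ and $j_r$ correspond to the same $m$.

Let $E^*$ be the union of $E_0$ and all the exceptional sets from Lemmas \ref{fine} and \ref{stop}. Let $U$ be the sum of all the functions $u$ from Lemmas \ref{fine} and \ref{coarse}. To form $V$, take the $\ell^2$ sum over $m$ of the functions $h$ from each of these two lemmas, add the function in \eqref{far}, and sum over $N$. Since $N$ runs through powers of $2$, \eqref{cN} gives
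\[
|E^*|+\|U\|_1+\|V\|_2^2\lesssim\|f\|_1.
\]
Summing \eqref{break} over $N$, we find that outside $E^*$
\begin{equation}\label{final}
\sup_jK_j^\omega*f\le q^2+U+V+\sum_{r\ge0}\mathcal S_r,
\end{equation}
where
\[
\mathcal S_r^2=\sum_{j\in\Z}\Big|\sum_{N:\,4N>2^r}\sum_n\Delta^N_{r,n}(j)\Big|^2.
\]

To reach the endpoint class we need orthogonality between different $N$. Fix $r$ and put $\beta_{N,n}=(ns_{N,r}/N)^{1/2}$. Given an integer $\kappa\ge1$, each $N$ admits at most one $n$ with $(n-1)s_{N,r}<\kappa\le ns_{N,r}$, and admits none unless $16N\ge\kappa$. The sum of $\beta_{N,n}$ over these pairs is at most
\[
\sum_{16N\ge\kappa}\Big(\frac{\kappa+2N^{1/2}}{N}\Big)^{1/2}\lesssim1.
\]
We use \eqref{band} and apply Cauchy--Schwarz at each frequency with the weights $\beta_{N,n}$. Together with \eqref{Delta}, this gives
\begin{align*}
\|\mathcal S_r\|_2^2&\lesssim\sum_{N:\,4N>2^r}\ \sum_{n\le16N/s_{N,r}}\beta_{N,n}^{-1}\sum_j\|\Delta^N_{r,n}(j)\|_2^2\\
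&\lesssim\sum_{N:\,4N>2^r}\frac{N}{s_{N,r}}N^{-1/3}c_N\|f\|_1\lesssim2^{-r/6}\|f\|_1,
\end{align*}
where the last step uses \eqref{cN}. Thus $\|\sum_r\mathcal S_r\|_2^2\lesssim\|f\|_1$. Chebyshev's inequality applied to \eqref{final} proves \eqref{goal}, and hence Theorem \ref{Main}.\qed

\section{Proof of Theorem \ref{Sharp}}

Now $\K=\Fq((\pi))$. We write $[t]_i\in\Fq$ for the coefficient of $\pi^i$ in $t$. Fix a character $\chi$ of $\Fq^\times$, possibly trivial, and extend it to $\K^\times$ by applying it to the leading coefficient. Let $U_j^\omega$ be convolution with $\chi(x_1)K_j^\omega(x)$.

\begin{lemma}\label{example}
Let $J$ be large and $B=\{|x|\le q^J\}$. There are $\omega\ge0$ with $\|\omega\|_1=1$ and $\|\omega\|_\infty\le q^{4J^3}$, and $f\ge0$ supported in $B$ with $\|f\|_1=|B|$, such that
\[
\Big|\Big\{x\in B:\max_{1\le j\le J}|U_j^\omega f(x)|\ge\frac J{2q}\Big\}\Big|\gtrsim|B|.
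\]
\end{lemma}

The lemma is proved in the next two subsections.

\subsection{The kernel and the function}

Put $D=J^2$, $G=J+1$ and $R=DG$. Split $\{1,\dots,D\}$ into $J$ consecutive blocks of length $J$, labelled in decreasing order $J,J-1,\dots,1$. Let $j(k)$ be the label of the block containing $k$.

To every nonempty word $w$ of length at most $D$ over $\Fq$, attach an independent uniformly distributed variable $b(w)\in\Fq$. For $a\in\Fq^D$ write $a|k=a_1\cdots a_k$, and define
\[
v_a=\sum_{k=1}^D\pi^{kG}\big(a_k+b(a|k)\pi^{j(k)}\big).
\]
Let $\omega$ be the average over $a$ of the uniform probability densities on the arcs $v_a+\pi^{R+J+1}\cO$. Then $\omega\le q^{R+J+1}\le q^{4J^3}$.

Let $f$ be $q^{R+1+D}$ times the indicator of
\[
\{y\in B:\ [y_1]_i=0\text{ for }0\le i\le R,\quad[y_2]_{kG}=0\text{ for }1\le k\le D\}.
\]
Then $\|f\|_1=|B|$.

Fix $x\in B$ with $\tau=[x_1]_0\ne0$. Such points make up a proportion $1-1/q$ of $B$. Let $|t|\le q^J$ and $v\in v_a+\pi^{R+J+1}\cO$, and put $\sigma_i=[t]_{-i}$ for $1\le i\le J$. We have $f(x-t\theta_v)\ne0$ exactly when $[t]_i=[x_1]_i$ for $0\le i\le R$ and $[tv]_{kG}=[x_2]_{kG}$ for all $k$. Given the first set of conditions, the second reads
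\begin{equation}\label{eqs}
a_k\tau+b(a|k)\,\sigma_{j(k)}=c(a_1\cdots a_{k-1}),\qquad1\le k\le D,
\end{equation}
where
\[
c(a_1\cdots a_{k-1})=[x_2]_{kG}-\sum_{l<k}\Big(a_l[x_1]_{(k-l)G}+b(a|l)[x_1]_{(k-l)G-j(l)}\Big).
\]
There are no terms with $l>k$, because $G>J$. Note that $c(w)$ does not depend on $\sigma$, and involves only the variables attached to $w$ and its initial segments.

Call a word of length $k$ \emph{$\sigma$-admissible} if it satisfies the first $k$ equations \eqref{eqs}. Let $\nu(\sigma)$ be the number of $\sigma$-admissible words of length $D$. Prescribing all coefficients of $t$ up to index $R$ gives a set of measure $q^{-R-1}$. Hence, as in \eqref{polar},
\begin{equation}\label{count}
U_j^\omega f(x)=q^{-j}\sum_{\substack{\sigma_1,\dots,\sigma_j\in\Fq\\ \sigma_j\ne0}}\chi(\sigma_j)\,\nu(\sigma_1,\dots,\sigma_j,0,\dots,0).
\end{equation}

\subsection{The branching process}

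Fix $\sigma$, and condition on the variables attached to words of length less than $k$. Let $w$ be admissible of length $k-1$. Then \eqref{eqs} gives two cases.
\begin{itemize}
\item If $\sigma_{j(k)}=0$, exactly one child of $w$ is admissible.
\item If $\sigma_{j(k)}\ne0$, each of its $q$ children is admissible with probability $1/q$, independently of one another and of the children of other words.
\end{itemize}
In both cases the expected number of admissible children is one.

The second case produces a critical Galton--Watson process $(Z_n)$ with offspring variance $\varsigma^2=1-1/q$. The theorems of Kolmogorov and Yaglom \cite[Chapter I, \S9]{AN} give, for $Z_0=1$,
\begin{equation}\label{KY}
\lim_{n\to\infty}n\,\mathbb P(Z_n>n)=2\varsigma^{-2}e^{-2/\varsigma^2}>0.
\end{equation}

Let $k_j=(J-j+1)J$ be the last index of block $j$, and put $k_{J+1}=0$. Let $\mathcal F_j$ be generated by the variables attached to words of length at most $k_j$. Suppose that $\sigma_i=0$ for $i>j$. The admissibility of a word of length $k_j$ then depends on $\sigma$ only through $\sigma_j$. Let $\mathcal G_j\in\mathcal F_j$ be the event that at least $J$ such words are admissible when $\sigma_j=1$, and that none is admissible when $\sigma_j\notin\{0,1\}$. We claim that
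\begin{equation}\label{success}
\mathbb P(\mathcal G_j\mid\mathcal F_{j+1})\gtrsim1/J.
\end{equation}

There is a unique admissible word $w$ of length $k_{j+1}$, and both $w$ and $c(w)$ are $\mathcal F_{j+1}$-measurable. Let $\alpha=c(w)/\tau$. With conditional probability $q^{-q}$ we have
\[
b(w\alpha)=1,\qquad b\big(w(\alpha+1)\big)=-\tau,\qquad b(w\alpha')=0\ \text{ for all other letters }\alpha'.
\]
In this case $w$ has exactly one admissible child for $\sigma_j=1$, and none for $\sigma_j\notin\{0,1\}$. Applying \eqref{KY} to the remaining $J-1$ generations of the block proves \eqref{success}.

By \eqref{success}, some $\mathcal G_j$ occurs with probability $\gtrsim1$. The event that $j$ is the largest such index belongs to $\mathcal F_j$. Condition on $\mathcal F_j$ and work on this event. Let $\mathcal W$ be the set of words of length $k_j$ which are admissible for $\sigma_j=1$, so that $\#\mathcal W\ge J$. By \eqref{count},
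\begin{equation}\label{Y}
U_j^\omega f(x)=\frac1q\sum_{w\in\mathcal W}Y_w,
\end{equation}
where $Y_w$ is the number of admissible extensions of $w$ to length $D$, averaged over $\sigma_1,\dots,\sigma_{j-1}$. The variables $Y_w$ are conditionally independent and have mean one. We next show that their second moments are at most $4J$.

Take two choices $\sigma,\sigma'$ of the remaining coordinates. We count pairs of extensions of $w$, admissible for $\sigma$ and $\sigma'$ respectively, according to their longest common initial segment $w'$. Distinct children of $w'$ lead to disjoint sets of variables. So, given that $w'$ is admissible for both choices, the expected number of pairs with this $w'$ is at most one.

It remains to count the words $w'$ admissible for both. At an index $k$ with $\sigma_{j(k)}=\sigma'_{j(k)}$, their expected number is unchanged. At any other index, the two equations \eqref{eqs} force $b(a|k)=0$ and determine $a_k$, so the expected number is multiplied by $1/q$. After averaging over $\sigma$ and $\sigma'$, each complete block therefore contributes a factor $q^{-1}+(1-q^{-1})q^{-J}\le3/4$. Summing over the length of $w'$, we obtain
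\[
\mathbb E(Y_w^2\mid\mathcal F_j)\le J\sum_{n\ge0}(3/4)^n=4J.
\]

Thus $\sum_wY_w$ has conditional mean $\#\mathcal W$ and conditional second moment at most $5(\#\mathcal W)^2$. By the Paley--Zygmund inequality, it is at least $J/2$ with conditional probability at least $1/20$. In view of \eqref{Y},
\[
\mathbb P\Big(\max_{1\le j\le J}|U_j^\omega f(x)|\ge\frac J{2q}\Big)\gtrsim1.
\]
Integrating in $x$ and fixing a suitable choice of the variables $b(w)$ proves Lemma \ref{example}.\qed

\subsection{Almost everywhere divergence}

Put $J_0=1$. We choose increasing integers $J_n$ inductively. Let $\omega^{(n)}$ be the kernel given by Lemma \ref{example} for $J=J_n$, and set
\[
\epsilon_n=\frac{4^{-n}}{J_{n-1}\,\phi(q^{4J_n^3})},\qquad\Lambda_n=1+\sum_{m<n}\|\omega^{(m)}\|_\infty.
\]
The hypothesis on $\phi$ and its monotonicity imply that $J/\phi(q^{4J^3})$ is unbounded. We may therefore arrange that $\epsilon_nJ_n\ge n\Lambda_n$.

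Let $\omega=\sum_{n\ge1}\epsilon_n\omega^{(n)}$. Almost everywhere $2^n\epsilon_n\omega^{(n)}\to0$, and $\omega\le\max_n2^n\epsilon_n\omega^{(n)}$. Since $2^n\epsilon_n\le1$,
\[
\int\omega\,\phi(\omega)\le\sum_n2^n\epsilon_n\phi(q^{4J_n^3})\le1.
\]

Let $f_n$ be the function of Lemma \ref{example} for $J=J_n$, dilated so that it is supported in $\cO^2$. Then $\|f_n\|_1=1$. Let $M$ be the Hardy--Littlewood maximal operator. For $-J_n<j\le0$,
\[
|U_j^\omega f_n|\ge\epsilon_n|U_j^{\omega^{(n)}}f_n|-\Lambda_nMf_n-\sum_{m>n}\epsilon_m\sum_{-J_n<i\le0}K_i^{\omega^{(m)}}*f_n.
\]
The last term has $L^1$ norm at most $J_n\sum_{m>n}\epsilon_m\le1$. Hence the two subtracted terms together exceed $\epsilon_nJ_n/(4q)$ only on a set of measure $O(1/n)$. For large $n$ it follows that $\sup_{j\le0}|U_j^\omega f_n|\ge n/(4q)$ on a set of measure $\gtrsim1$. So $\sup_{j\le0}|U_j^\omega|$ is not of weak type $(1,1)$ on the compact group $\cO^2$.

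Stein's maximal principle \cite{St1} concerns a sequence $T_n$ of bounded operators on $L^1$ of a compact group which commute with translations. It states that if, for every $f\in L^1$, $\limsup_n|T_nf|$ is finite on a set of positive measure, then $\sup_n|T_n|$ is of weak type $(1,1)$. Consequently there is $f\in L^1(\cO^2)$ with
\[
\limsup_{j\to-\infty}|U_j^\omega f|=\infty\quad\text{almost everywhere on }\cO^2.
\]

Define $\Omega(x)=\omega(x_2/x_1)\one_{\{|x_2|\le|x_1|\}}$. Then $\int_\Sp\Omega\,\phi(\Omega)<\infty$ and $|U_j^\omega f|\le\mathcal A_j^\Omega f$, which proves the first assertion. If $q>2$, take $\chi$ nontrivial. Then $\widetilde\Omega(x)=\chi(x_1)\Omega(x)$ is odd and $|U_j^\omega f|\le2T^*_{\widetilde\Omega}f$, which proves the second.\qed

\end{document}
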